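# Isocapacitary masses via concavity and Euclidean isoperimetric stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main theorems of Benatti, Fogagnolo and Mazzieri on the $p$-isocapacitary masses of $3$-manifolds with nonnegative scalar curvature. Their Penrose-type inequality follows from the concavity of one function and Young's inequality. The equality of the isocapacitary, isoperimetric and ADM masses then follows by linearizing the metric and applying a stability estimate for the isoperimetric inequality in $\mathbb R^3$. We use neither the weak inverse mean curvature flow, nor the mean curvature flow, nor the positive mass theorem.

## 1 Introduction

Huisken [Hui] proposed to measure the mass of a $3$-manifold by comparing the volume of a large region with its perimeter. Jauregui [Jau] replaced perimeter with capacity, and Benatti, Fogagnolo and Mazzieri [BFM2] with $p$-capacity.

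All manifolds $(M,g)$ below are smooth, connected, complete, noncompact, one-ended and $3$-dimensional, with compact, possibly empty boundary. For $1<p<3$ and compact $\Omega\subset M$, set
$$a=\frac{3-p}{p-1},\qquad \mathfrak c_p(\Omega)=\frac1{4\pi a^{p-1}}\inf\Big\{\int_{M\setminus\Omega}|\nabla\varphi|^p:\ \varphi\in C_c^\infty(M),\ \varphi\ge1\text{ on }\Omega\Big\}.$$
We work with the radii
$$r_V=\Big(\frac{3|\Omega|}{4\pi}\Big)^{1/3},\qquad r_1=\Big(\frac{|\partial\Omega|}{4\pi}\Big)^{1/2},\qquad r_p=\mathfrak c_p(\Omega)^{\frac1{3-p}}.$$

**Definition 1.1.** For $1\le p<3$, the *$p$-isocapacitary mass* is
$$\mathfrak m^{(p)}_{\rm iso}=\sup_{(\Omega_j)}\limsup_{j\to\infty}\mathfrak m^{(p)}_{\rm iso}(\Omega_j),\qquad \mathfrak m^{(p)}_{\rm iso}(\Omega)=\frac{2}{3p}\,\frac{r_V^3-r_p^3}{r_p^2},$$
where $(\Omega_j)$ ranges over exhaustions by compact $C^1$ domains. For $p=1$ this is Huisken's mass $\mathfrak m_{\rm iso}$.

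The last quotient decreases in $r_p$. Hence, for $m\in\mathbb R$ and along any sequence with $r_V\to\infty$,
$$\begin{aligned}r_p\le r_V-\tfrac p2m+o(1)&\ \Longrightarrow\ \liminf\mathfrak m^{(p)}_{\rm iso}(\Omega_j)\ge m,\\ r_p\ge r_V-\tfrac p2m-o(1)&\ \Longrightarrow\ \limsup\mathfrak m^{(p)}_{\rm iso}(\Omega_j)\le m.\end{aligned}\tag{1.1}$$

Following [BFM2], $M$ is *strongly $p$-nonparabolic* if smooth compact domains $\Omega\supset\partial M$ have a $p$-capacitary potential $u_\Omega$ tending to $0$ at infinity. With $w=-(p-1)\log u_\Omega$, their growth condition is
$$\int_{\partial\{w\le t\}}|\nabla w|^2=o\big(e^{t/(p-1)}\big)\quad\text{as }t\to\infty,\tag{$\dagger$}$$
for every $\Omega$ with smooth connected boundary homologous to $\partial M$. We only need it outside a null set of levels.

**Theorem 1.2.** *Let $1<p<3$. Let $(M,g)$ be strongly $p$-nonparabolic, with nonnegative scalar curvature and connected, minimal, possibly empty boundary. Suppose that $(\dagger)$ holds and $H_2(M,\partial M;\mathbb Z)=0$. Then*
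$$\mathfrak c_p(\partial M)^{\frac1{3-p}}\le\frac{5-p}2\,\mathfrak m^{(p)}_{\rm iso}.$$
*Moreover, $\mathfrak m^{(p)}_{\rm iso}\ge0$, with equality exactly when $(M,g)$ is Euclidean space.*

We call $M$ *$C^1_\tau$-asymptotically flat* if its end has a chart onto the exterior of a ball in which $h=g-\delta$ satisfies $|h|+|x||\partial h|=O(|x|^{-\tau})$. If $\tau>1/2$ and the scalar curvature is nonnegative near infinity, then
$$\mathfrak m_{\rm ADM}=\lim_{s\to\infty}\frac1{16\pi}\int_{|x|=s}U\cdot\frac x{|x|},\qquad U_j=\partial_ih_{ij}-\partial_jh_{ii},$$
exists in $(-\infty,+\infty]$ and does not depend on the chart [Bar, Chr].

**Theorem 1.3.** *Let $(M,g)$ be $C^1_\tau$-asymptotically flat, $\tau>1/2$, with nonnegative scalar curvature and $H_2(M,\partial M;\mathbb Z)=0$. Suppose that $\partial M$ is minimal, possibly empty or disconnected. Then, for every $1<p<3$,*
$$\mathfrak m^{(p)}_{\rm iso}=\mathfrak m_{\rm iso}=\mathfrak m_{\rm ADM}\in[0,+\infty].$$

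**Theorem 1.4.** *Let $(M,g)$ be $C^1_\tau$-asymptotically flat, $\tau>1/2$, with nonnegative scalar curvature and connected, outermost minimal, possibly empty boundary. Then $\mathfrak c_p(\partial M)^{1/(3-p)}\le2\mathfrak m_{\rm ADM}$ for $1<p\le2$, and $\sqrt{|\partial M|/16\pi}\le\mathfrak m_{\rm ADM}$.*

These are the main theorems of [BFM2], where Theorem 1.3 is stated for $p\le2$. Our contribution is their proofs.

The largest simplification is in Theorem 1.3. In [BFM2], the bound $\mathfrak m^{(p)}_{\rm iso}\ge\mathfrak m_{\rm ADM}$ uses the capacity estimates of Bray–Miao and Xiao [BM, Xia], and so the weak inverse mean curvature flow [HI]. The bound $\mathfrak m_{\rm iso}\le\mathfrak m_{\rm ADM}$ is imported from [BFM1]. It rests on the same flow, on the modified mean curvature flow of Jauregui–Lee [JL], and on the asymptotics of harmonic potentials; see [CESY] for another proof under stronger decay. The later equivalence theorems [Ben, BF] cover $1\le p<3$ and allow weaker asymptotics, which we do not treat, but they also rely on [JL].

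Here the lower bound comes from a radial test function. The upper bound comes from the divergence theorem and the Fusco–Julin inequality [FJ], a statement about sets in flat $\mathbb R^3$. That inequality is our main external input. It reduces the problem to round balls, where the error is a weighted integral of the linearized scalar curvature. The same weight occurs in work of Miao–Tam [MT].

For Theorem 1.2, the geometric mechanism is known. Our concavity statement is an integrated form of the monotonicity formula of [AMO, AMMO], and the concave function is a multiple of the auxiliary mass $\tilde{\mathfrak m}^{(p)}_H$ of [BFM2]; see also [MW, CCLT, Mia, HMT]. We prove it in full, using Stern's combination of the Bochner and Gauss formulas [Ste] and the regularization and cutoff of [AMMO]. Since the function involves only first derivatives, we need no weak curvature of singular level sets, as developed in [BFM2, BPP]. A pointwise Young inequality replaces the asymptotic comparison lemma of [BFM2]. Theorem 1.4 becomes a corollary.

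### Outline of the paper

Section 2 introduces the concave function, and Section 3 proves Theorem 1.2. Section 4, which is independent of both, compares the masses. Section 5 deduces Theorems 1.3 and 1.4. Appendix A proves the concavity.

## 2 Preliminaries on $p$-harmonic potentials

We use the standard local theory of the $p$-Laplacian: comparison, the Harnack inequality, the Hopf lemma, $C^{1,\alpha}$ estimates, and smoothness where the gradient is nonzero [DiB, Tol, Lie].

Let $M$ be as in Theorem 1.2. If $\partial M\ne\emptyset$, let $u$ be a positive multiple of its $p$-capacitary potential. Otherwise, let $u$ be a positive multiple of the minimal $p$-Green function with a pole $o$. By comparison, $u\to0$ at infinity.

Testing the equation with functions of $u$ shows that $\int_{u=t}|\nabla u|^{p-1}$ is a.e. constant. Normalize this constant to $4\pi a^{p-1}$, and put $\rho=u^{-1/a}$ and $r_*=\inf\rho$. The model is $\rho=|x|$ on $\mathbb R^3$. Then
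$$\int_{\rho=r}|\nabla\rho|^{p-1}=4\pi r^2\ \text{ for a.e. }r>r_*,\qquad r_p(\{\rho\le r\})\le r\ \text{ for }r\ge r_*.\tag{2.1}$$
For the inequality, use the test functions $\min\{1,(u-\epsilon)_+/(r^{-a}-\epsilon)\}$ and let $\epsilon\to0$.

When $\partial M=\emptyset$, let $d=\operatorname{dist}(o,\cdot)$. The expansion of the Green function at its pole ([MRS, Theorem 2.4], see also [BMRSX]) reads
$$\rho/d\to1,\qquad|\nabla\rho-\nabla d|\to0\qquad\text{as }d\to0.\tag{2.2}$$

Writing $t=r^{-a}$, define
$$W(t)=\int_{u=t}|\nabla u|^2,\qquad \mu(r)=r-\frac1{4\pi r}\int_{\rho=r}|\nabla\rho|^2=r-\frac{r^{2a+1}}{4\pi a^2}W(t).\tag{2.3}$$
For $r$ near $r_*$, the level $\{\rho=r\}$ is smooth and connected, by the Hopf lemma or (2.2). Applying $(\dagger)$ to the region it bounds gives $W(t)=o(t)$ as $t\to0$. Equivalently,
$$\mu(r)=o(r^{a+1})\quad\text{as }r\to\infty.\tag{2.4}$$

**Proposition 2.1.** *On $(r_*,\infty)$, the function $\mu$ agrees a.e. with a concave function of $r^{a+1}$. If $\partial M=\emptyset$ and $\mu=0$, then $(M,g)$ is Euclidean space.*

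The proof is in Appendix A. We identify $\mu$ with its continuous representative.

## 3 The Penrose inequality for the $p$-isocapacitary mass

*Proof of Theorem 1.2.* A concave function on a half-line with sublinear growth in absolute value is nondecreasing. So $\mu$ is nondecreasing, by Proposition 2.1 and (2.4).

*The mass bounds $\mu$.* Young's inequality gives
$$3-p\ge3|\nabla\rho|^p-p|\nabla\rho|^3.$$
Fix $r>r_*$ and integrate over $\{r<\rho<j\}$. By the coarea formula, (2.1) and (2.3),
$$|\{\rho\le j\}|\ge4\pi\int_r^j\Big(s^2+\frac{p}{3-p}\,s\,\mu(s)\Big)ds\ge\frac{4\pi}3j^3+\frac{2\pi p}{3-p}\,\mu(r)\,j^2-C.$$
Choose smooth compact domains with $\{\rho\le j\}\subset\Omega_j\subset\{\rho\le j+1/j\}$. They satisfy
$$r_p\le j+\frac1j,\qquad r_V\ge j+\frac p2\,\frac{\mu(r)}{3-p}-o(1).$$
By (1.1),
$$\mu(r)\le(3-p)\,\mathfrak m^{(p)}_{\rm iso}.\tag{3.1}$$

*Nonempty boundary.* Near $\partial M$, the function $u$ is smooth without critical points. There the first variation of area and $\Delta_pu=0$ give $W'(t)=a\int_{u=t}H|\nabla u|$, where $H$ is the mean curvature. This vanishes on $\partial M$. Differentiating (2.3), we get
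$$0\le\mu'(r_*)=1-(2a+1)\Big(1-\frac{\mu(r_*)}{r_*}\Big),$$
that is,
$$\mu(r_*)\ge\frac{2(3-p)}{5-p}\,r_*>0.\tag{3.2}$$
Since $r_p(\partial M)\le r_*$, (3.1) and (3.2) prove the inequality and show that the mass is positive.

*Empty boundary.* By (2.1) and (2.2), $\mu(r)\to0$ as $r\to0$. Thus $\mu\ge0$, and the mass is nonnegative by (3.1). If it vanishes, then $\mu=0$, and $M$ is Euclidean by Proposition 2.1. Conversely, $\mathbb R^3$ has mass zero by the classical isocapacitary inequality, or by Proposition 4.1 below. ∎

## 4 Comparison with the ADM mass

**Proposition 4.1.** *Let $(M,g)$ be $C^1_\tau$-asymptotically flat, $\tau>1/2$, with nonnegative scalar curvature outside a compact set. Put $m=\mathfrak m_{\rm ADM}$ and $m_+=\max\{m,0\}$. Then*
$$m\le\mathfrak m^{(p)}_{\rm iso}\le m_+\qquad\text{for all }1\le p<3.$$

We will verify the conditions in (1.1). Replacing a compact part of $M$ changes the radii of an exhaustion by $o(1)$, so we are free to do so. Decrease $\tau$ strictly, to a value in $(1/2,1)$, and cut off $h$ on a large annulus. We may then assume that $M=\mathbb R^3$ and
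$$|h|+\langle x\rangle|\partial h|\le\eta\,\omega,\qquad\omega=\langle x\rangle^{-\tau},\quad\langle x\rangle=(1+|x|^2)^{1/2},\tag{4.1}$$
with $\eta>0$ as small as we wish.

In Sections 4.1 and 4.2, the radii $r_V$ and $r_p$ refer to $g$. Everything else is Euclidean unless marked with $g$. The volume element of $g$, and its area element on a surface with Euclidean unit normal $\nu$, have densities
$$1+\tfrac12\operatorname{tr}h+O(|h|^2),\qquad1+\tfrac12\big(\operatorname{tr}h-h(\nu,\nu)\big)+O(|h|^2).\tag{4.2}$$

### 4.1 The lower bound

For $p=1$, the following is Miao's computation in [FST]. Let $n=x/|x|$. Let $\beta(s)$ and $\gamma(s)$ be the averages over $\{|x|=s\}$ of $h(n,n)$ and $\frac12(\operatorname{tr}h-h(n,n))$. The averages of $(\operatorname{div}h)(n)$ and $\partial_n\operatorname{tr}h$ are $\beta'+2(\beta-\gamma)/s$ and $\beta'+2\gamma'$. Hence
$$\frac1{16\pi}\int_{|x|=s}U\cdot n=\frac s2\big(\beta-(s\gamma)'\big).$$
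Fix a real $m'<m$. Then $\beta\ge(s\gamma)'+2m'/s$ for large $s$.

By (4.2), the $g$-volume of $\{|x|\le s\}$ has derivative
$$4\pi s^2\big(1+\gamma+\tfrac12\beta+O(s^{-2\tau})\big)\ge4\pi\big(s^2+\tfrac12(s^3\gamma)'+m's-o(s)\big).$$
So the ball $\{|x|\le r\}$ satisfies
$$r_V\ge r+\tfrac12r\gamma(r)+\tfrac12m'-o(1),\qquad r_1=r+\tfrac12r\gamma(r)+o(1).$$

For $p>1$, a radial function $\varphi(|x|)$ has $p$-energy $4\pi\int|\varphi'|^pT\,ds$ in the metric $g$, where
$$T(s)=s^2\big(1+\gamma-\tfrac{p-1}2\beta+O(s^{-2\tau})\big).$$
Minimizing over $\varphi$, and using $a+1=2/(p-1)$, gives
$$r_p^{-a}\ge a\int_r^\infty T^{-\frac1{p-1}}ds\ge a\int_r^\infty\Big(s^{-a-1}+\tfrac12(s^{-a}\gamma)'+(m'-o(1))s^{-a-2}\Big)ds.$$
Therefore $r_p\le r+\frac12r\gamma(r)-\frac{p-1}2m'+o(1)$.

In all cases $r_p\le r_V-\frac p2m'+o(1)$. Letting $m'\uparrow m$ in (1.1) gives $\mathfrak m^{(p)}_{\rm iso}\ge m$, also when $m=\infty$.

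### 4.2 The upper bound for the isoperimetric mass

We may now assume $m<\infty$.

**Theorem 4.2** (Fusco–Julin [FJ, Theorem 1.1]). *There is a universal constant $C$ with the following property. Let $E\subset\mathbb R^3$ be a bounded $C^1$ set with outer normal $\nu$, volume $\frac{4\pi}3r^3$ and deficit $D=|\partial E|-4\pi r^2$. Then there is a ball $B=B_r(y)$ such that, with $s=|x-y|$ and $n=(x-y)/s$,*
$$\int_{\partial E}|\nu-n|^2+r^{-4}|E\triangle B|^2\le CD.$$

We keep this notation and put $\Lambda=D+r^{2-2\tau}$. The next lemma controls all the errors made in replacing $E$ with $B$.

**Lemma 4.3.** *With $C$ depending only on $\tau$,*
$$\int_{\partial E}\omega^2+\int_{E\triangle B}\Big(\frac\omega{\langle x\rangle}+\frac\omega s+\frac\omega r\Big)\le C\Lambda.$$

*Proof.* We use $1=n\cdot\nu+\frac12|\nu-n|^2$ and $\operatorname{div}n=2/s$. By rearrangement, $\int_E|x-z|^{-q}\le C_qr^{3-q}$ for every $z$ and $0<q<3$. Thus
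$$\int_{\partial E}\omega^2\le\int_E\operatorname{div}(\omega^2n)+CD\le C\int_E\big(|x|^{-1-2\tau}+s^{-1-2\tau}\big)+CD\le C\Lambda.$$

Write $G=E\triangle B$. Since $|E|=|B|$ and $4\pi r^2\le|\partial E|$,
$$\int_G\Big|\frac2s-\frac2r\Big|=\int_B\frac2s-\int_E\frac2s=4\pi r^2-\int_{\partial E}n\cdot\nu\le CD.$$
For $\theta>0$, distinguishing whether $\langle x\rangle\le\theta r$ gives $\omega/r\le\theta\omega/\langle x\rangle+\theta^{-\tau}r^{-1-\tau}$. Also $r^{-1-\tau}|G|\le Cr^{1-\tau}\sqrt D\le C\Lambda$. These three estimates give
$$\int_G\Big(\frac\omega s+\frac\omega r\Big)\le2\theta\int_G\frac\omega{\langle x\rangle}+C_\theta\Lambda.\tag{4.3}$$

Finally, consider the field $Y=\langle x\rangle^{-1-\tau}\big(x-(x\cdot n)n\big)$. It satisfies
$$|Y|\le\omega,\qquad Y\cdot n=0,\qquad\operatorname{div}Y\ge(1-\tau)\frac\omega{\langle x\rangle}-\frac{2\omega}s.$$
Apply the divergence theorem on $E\setminus B$ and on $B\setminus E$. There is no flux through $\partial B$, and the point $y$ contributes nothing because $Y$ is bounded. Hence
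$$(1-\tau)\int_G\frac\omega{\langle x\rangle}\le\int_{\partial E}\omega|\nu-n|+2\int_G\frac\omega s\le C\Lambda+2\int_G\frac\omega s.$$
Combine this with (4.3) for $\theta=(1-\tau)/8$. ∎

**Lemma 4.4.** *If $\eta$ is small, then $r_1\ge r_V-\frac12m_+-o(1)$ as $r_V\to\infty$, uniformly over bounded $C^1$ sets $E$.*

*Proof.* Set
$$k=\tfrac12\big(\operatorname{tr}h-h(n,n)\big),\qquad F=\operatorname{div}(kn)-\frac{\operatorname{tr}h}r.$$
By (4.1) and (4.2), the area density of $\partial E$ is at least $1+k\,n\cdot\nu-C\eta(\omega^2+|\nu-n|^2)$. Moreover,
$$|F|\le C\eta\Big(\frac\omega{\langle x\rangle}+\frac\omega s+\frac\omega r\Big),\qquad\frac1r\int_E\omega^2\le Cr^{2-2\tau}.$$
The divergence theorem and Lemma 4.3 therefore give
$$\begin{aligned}|\partial E|_g-\frac2r|E|_g&\ge\frac{4\pi}3r^2+D+\int_EF-C\eta\Lambda\\&\ge\frac{4\pi}3r^2+D+\int_BF-C'\eta\Lambda\ \ge\ \frac{4\pi}3r^2+\int_BF-r^{2-2\tau},\end{aligned}\tag{4.4}$$
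once $\eta$ is fixed with $C'\eta\le1$. The last error is $o(r)$ because $\tau>1/2$.

It remains to compute on the ball. Let $\kappa=(1-s^2/r^2)_+$. Two integrations by parts give
$$\int\kappa\operatorname{div}U=\frac2{r^2}\int_B(x-y)\cdot U=\frac4{r^2}\int_B\operatorname{tr}h-\frac4r\int_{\partial B}k=-\frac4r\int_BF.$$
The scalar curvature of $g$ is $\operatorname{div}\tilde U+O(|\partial h|^2)$, where
$$\tilde U^l=g^{ij}\Gamma^l_{ij}-g^{il}\Gamma^j_{ij}=U_l+O(\langle x\rangle^{-1-2\tau}).$$
So $\operatorname{div}\tilde U$ has integrable negative part, and its integral is $16\pi m$. In particular it is integrable.

Replacing $U$ with $\tilde U$ changes $\frac2{r^2}\int_B(x-y)\cdot U$ by $O(r^{1-2\tau})$. Since $|\kappa(x)-\kappa(0)|\le\min\{1,2|x|/r\}$, dominated convergence gives, uniformly in $y$,
$$-\frac4r\int_BF=16\pi m\,\kappa(0)+o(1)\le16\pi m_++o(1).$$
Insert this in (4.4) and use the arithmetic–geometric mean inequality:
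$$r_1^2\ge\frac{2r_V^3+r^3}{3r}-m_+r-o(r)\ge r_V^2-m_+r-o(r).$$
Since $r_V^3=r^3+O(r^{3-\tau})$, the lemma follows. ∎

By (1.1), this proves the upper bound for $p=1$.

### 4.3 The upper bound for $p>1$

As in [BFM2, Ben], we pass from perimeter to capacity by the coarea formula. Maz'ya's classical inequality [Maz, Chapter 2] does this in one step, on any manifold. Suppose that $|\partial E|\ge I(|E|)$ for all smooth compact $E\supset\Omega$, with $I$ positive and continuous. Then
$$\big(4\pi a^{p-1}\mathfrak c_p(\Omega)\big)^{-\frac1{p-1}}\le\int_{|\Omega|}^\infty I(V)^{-\frac p{p-1}}dV.\tag{4.5}$$
Indeed, for a test function $\varphi$, put $V(t)=|\{\varphi\ge t\}|$ and $e(t)=\int_{\varphi=t}|\nabla\varphi|^{p-1}$. At regular values $t\in(0,1)$, Hölder's inequality gives $e^{-1/(p-1)}\le-I(V)^{-p/(p-1)}V'$. Integrating over $(0,1)$ and applying Jensen's inequality proves (4.5).

Fix $m'>m_+$. For $\Omega$ of large volume, Lemma 4.4 and (4.5) yield
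$$r_p^{-a}\le a\int_{r_V}^\infty s^2\Big(s-\frac{m'}2\Big)^{-a-3}ds=r_V^{-a}\Big(1+\frac{apm'}{2r_V}+O(r_V^{-2})\Big).$$
Thus $r_p\ge r_V-\frac p2m'-o(1)$. Apply (1.1) and let $m'\downarrow m_+$. This completes the proof of Proposition 4.1. ∎

## 5 Proofs of Theorems 1.3 and 1.4

A $C^1_\tau$-asymptotically flat manifold is strongly $p$-nonparabolic, because $|x|^{-a/2}$ is $p$-superharmonic for large $|x|$ and serves as a barrier.

It also satisfies $(\dagger)$ for $p\le2$. Let $u>0$ be $p$-harmonic near infinity and tend to $0$. The Harnack inequality and the interior gradient estimate on rescaled coordinate balls give $|\nabla u|\le Cu/|x|$. Since the flux is constant for small $t$,
$$W(t)\le C\sup_{u=t}|\nabla u|^{3-p}=o(t^{3-p})=o(t).\tag{5.1}$$

*Proof of Theorem 1.3.* If $M$ is Euclidean, then $m=\mathfrak m_{\rm ADM}=0$. Otherwise $\mathfrak m^{(2)}_{\rm iso}>0$. This follows from Theorem 1.2 when $\partial M$ is connected or empty, and from Lemma A.1 when it is disconnected. Proposition 4.1 then forces $m>0$. In either case $m=m_+$, so the two bounds in Proposition 4.1 coincide for every $1\le p<3$. ∎

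*Proof of Theorem 1.4.* As in [BFM2], we use two standard consequences of $\partial M$ being outermost: $H_2(M,\partial M;\mathbb Z)=0$, and every surface enclosing $\partial M$ has area at least $|\partial M|$ [HI, Lemma 4.1]. Theorems 1.2 and 1.3 give the first inequality, since $(5-p)/2<2$. They also give the second when $\partial M=\emptyset$.

Otherwise, Lemma 4.4 lets us apply (4.5) to $\Omega=\partial M$ with $I(V)=\max\{|\partial M|,cV^{2/3}\}$, for a small $c>0$. The number $C=\int_0^\infty(|\partial M|/I)^2dV$ is finite, and for $p\le2$ we obtain
$$4\pi a^{p-1}\mathfrak c_p(\partial M)\ge C^{1-p}|\partial M|^p.$$
Letting $p\to1$ proves the second inequality. ∎

## A Concavity along the potential

*Proof of Proposition 2.1.* Fix $0<t_1<t_2<\sup u$ and a nonnegative $\psi\in C_c^\infty(t_1,t_2)$.

**Step 1: regularization.** Take a connected smooth compact domain containing $\{u\ge t_1\}$ in its interior, whose complement has no bounded component. If $\partial M=\emptyset$, remove a small ball about $o$. Call the result $M'$. Then $u>t_2$ on the connected inner boundary of $M'$, and $u<t_1$ on its outer boundary. Solve
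$$\operatorname{div}\big((|\nabla v|^2+\varepsilon^2)^{\frac{p-2}2}\nabla v\big)=0\ \text{ in }M',\qquad v=u\ \text{ on }\partial M'.$$
The solution is smooth in the interior. By the uniform $C^{1,\alpha}$ estimates [DiB, Lie] and uniqueness, $v\to u$ in $C^1(M')$ as $\varepsilon\to0$. The convergence is locally smooth at interior points where $\nabla u\ne0$.

**Step 2: topology.** We claim that every regular level $\Sigma=\{v=t\}$ with $t_1<t<t_2$ has $\chi(\Sigma)\le2$. Let $N$ be $\{v\ge t\}$ together with the removed ball, if any. By the maximum principle, each component of $\{v>t\}$ meets the inner boundary, and each component of $\{v<t\}$ meets the outer one. Hence
$$N\text{ is connected, and }M\setminus N\text{ has no bounded component.}\tag{A.1}$$

Let $\Gamma=N\cap\partial M$ have $\ell$ components, and use rational homology. By (A.1) and excision, $H_3(M,N\cup\partial M)=0$. So $H_2(N,\Gamma)$ injects into $H_2(M,\partial M)=0$. Since $N$ is connected, it follows that $\chi(N,\Gamma)\le1-\ell$. The identity $\chi(\partial N)=2\chi(N)$ now gives
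$$\chi(\Sigma)=2\chi(N,\Gamma)+\chi(\Gamma)\le2(1-\ell)+2\ell=2.$$

**Step 3: an integral inequality.** Put $f=|\nabla v|$. All volume integrals below are over $\{f>0\}$, with $\psi$ evaluated at $v$. On this set let $\nu=-\nabla v/f$. Let $A$, $H$ and $K$ be the second fundamental form, mean curvature and Gauss curvature of the levels, and let $\mathrm R$ be the scalar curvature of $M$. The equation reads
$$\partial_\nu f=-\lambda Hf,\qquad\lambda=\frac{f^2+\varepsilon^2}{(p-1)f^2+\varepsilon^2}\ge\frac12.$$
Consider the field
$$Z=\nabla f+(\Delta v)\nu=\nabla^\top f-Hf\nu.$$
The Bochner formula, followed by the Gauss equation, gives
$$\begin{aligned}\frac{\operatorname{div}Z}f&=|A|^2+\frac{|\nabla^\top f|^2}{f^2}+(\lambda-1)H^2+\operatorname{Ric}(\nu,\nu)\\&=\frac{|\mathring A|^2}2+\frac{|\nabla^\top f|^2}{f^2}+\Big(\lambda-\frac14\Big)H^2+\frac{\mathrm R}2-K.\end{aligned}$$
Since $|A|^2\ge H^2/2$, the first line shows that $\operatorname{div}Z\ge-Cf$. Also,
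$$\langle Z,\nabla v\rangle=Hf^2,\qquad\langle Z,\nabla f\rangle=|\nabla^\top f|^2+\lambda H^2f^2\ge0.$$

Let $\zeta$ be a nondecreasing cutoff with values in $[0,1]$ that vanishes near $0$. The divergence theorem for $\psi\zeta(f)Z$ gives
$$\int\psi\,\zeta(f)\operatorname{div}Z\le-\int\zeta(f)\,\psi'Hf^2.$$
Let $\zeta\to1$ on $(0,\infty)$. Fatou's lemma applies on the left. Dominated convergence applies on the right, because $|H|f\le C|\nabla^2v|$. The coarea formula, Sard's theorem, Gauss–Bonnet and Step 2 now yield
$$\int\psi f\Big(\frac{|\mathring A|^2}2+\frac{|\nabla^\top f|^2}{f^2}+\Big(\lambda-\frac14\Big)H^2\Big)+\int\psi'Hf^2\le4\pi\int\psi\,dt.\tag{A.2}$$

**Step 4: eliminating $H$.** Put $b=2+1/a$ and $\phi(t)=\psi'(t)+b\psi(t)/t$. Set
$$J=H-\frac{2f}{av},\qquad Q=\frac{|\mathring A|^2}2+\frac{|\nabla^\top f|^2}{f^2}+\frac{J^2}4.$$
Completing the square in (A.2) gives the first relation below. The divergence theorem for $\phi(v)f^2\nu$ gives the second:
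$$\int\psi fQ+\int\psi'Hf^2+\int(4\lambda-1)\psi\Big(\frac{Hf^2}{av}-\frac{f^3}{a^2v^2}\Big)\le4\pi\int\psi\,dt,$$
$$\int(2\lambda-1)\phi Hf^2=-\int\phi'f^3.$$

In both, replace $\lambda$ with $\lambda_0=1/(p-1)$, for which $2\lambda_0-1=a$ and $4\lambda_0-1=ab$. We have $f|\lambda-\lambda_0|\le C\varepsilon$, and $\psi+|\psi'|\le C\sqrt\psi$ because $\psi$ is smooth and nonnegative. So the total error is at most
$$C\varepsilon\int\sqrt\psi\,f\,(|J|+1)\le C\varepsilon\Big(1+\int\psi fQ\Big),$$
with $C$ independent of $\varepsilon$. Combining the two relations, we find
$$(1-C\varepsilon)\int\psi fQ\le4\pi\int\psi\,dt+\frac1a\int\Big(\psi''+\frac{b\psi'}v\Big)f^3+C\varepsilon.$$

Let $\varepsilon\to0$, using $C^1$ convergence on the right and Fatou's lemma on the left. By the coarea formula and $W=4\pi a^2(t^2-t^b\mu)$, the terms without $\mu$ cancel. With $\xi=t^{1-b}=r^{a+1}$, and $Q$ now computed from $u$, the result is
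$$0\le\int_{\nabla u\ne0}\psi(u)|\nabla u|\,Q\le-4\pi a\int(t^b\psi')'\mu\,dt=-4\pi(a+1)\int\frac{d^2\psi}{d\xi^2}\,\mu\,d\xi.\tag{A.3}$$
Since $\psi$ is arbitrary, $\mu$ is concave in $\xi$.

**Step 5: rigidity.** Suppose that $\partial M=\emptyset$ and $\mu=0$. By (A.3), $Q=0$ wherever $\nabla u\ne0$. There $\nabla^\top|\nabla\rho|=0$ and $\partial_\nu\log|\nabla\rho|=-\lambda_0J=0$. So the continuous function $|\nabla\rho|$ is locally constant where it is nonzero. By connectedness and (2.2), it equals $1$ on $M\setminus\{o\}$.

Thus $\rho$ is the distance from $o$, it is smooth away from $o$, and $g=dr^2+g_r$ in global polar coordinates. From $\mathring A=0$ and $J=0$ we get $A=g_r/r$. Hence $r^{-2}g_r$ is independent of $r$, and equals its limit at $o$, the unit round metric. ∎

**Lemma A.1.** *In the setting of Theorem 1.3, if $\partial M$ is disconnected, then $\mathfrak m^{(2)}_{\rm iso}>0$.*

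*Proof.* We adjust the Dirichlet constants on the boundary components, a device used with a different condition in [HKK]. Write $\partial M=S_0\cup\dots\cup S_k$, with unit normal $n$ pointing into $M$. For $c\in[0,1]^k$, let $u$ be the harmonic function that tends to $0$ at infinity, equals $1$ on $S_0$, and equals $c_i$ on $S_i$.

By the Hopf lemma, $\partial_nu$ is positive on $S_i$ if $c_i=0$, and negative if $c_i=1$. The Poincaré–Miranda theorem gives $c\in(0,1)^k$ with
$$\int_{S_i}|\nabla u|\,\partial_nu=0,\qquad i=1,\dots,k.\tag{A.4}$$
Rescale $u$ so that (2.1) holds for large $r$, and define $\mu$ by (2.3).

Repeat Steps 2–4 with $v=u$ and $\lambda=1$, omitting the finitely many boundary levels. The components $S_1,\dots,S_k$ enter in three places.

1. A component of $\{u>t\}$ missing $S_0$, or a bounded component of $\{u<t\}$, would have its extremum on some $S_i$ with $i\ge1$. The Hopf lemma would then contradict (A.4). So (A.1) holds.
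2. In Step 3, $\langle Z,n\rangle=\pm Hf=0$ on $S_i\cap\{f>0\}$, because $S_i$ is minimal.
3. In Step 4, the flux of $\phi(u)f^2\nu$ through $S_i$ vanishes by (A.4).

Hence $\mu$ is concave in $r^{a+1}$, and it is nondecreasing by (5.1). The proof of (3.2) applies at $S_0$, and that of (3.1) applies for large $r$. Together they give $\mathfrak m^{(2)}_{\rm iso}\ge\mu(r_*)>0$. ∎
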